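\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
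\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\title[Lifting Gorenstein projectives by cancellation]{Lifting Gorenstein
projective objects to functor categories by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC$ be a small, Hom-finite and locally bounded category over a commutative
ring $k$, and let $\cB$ be a $k$-linear abelian category with enough projectives.
Kvamme lifted the Gorenstein projective objects of $\cB$ to a Frobenius exact
subcategory of $\GP(\cB^{\cC})$, and found two conditions under which it is all of
$\GP(\cB^{\cC})$. We give a short proof of these results, including their general
form for Nakayama functors. It rests on one adjoint pair and on Heller's
cancellation property of inflations. It also shows that the second condition can
be weakened.
\end{abstract}

\maketitle
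\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Gorenstein projective modules go back to Auslander and Bridger \cite{AB69} and to
Enochs and Jenda \cite{EJ95}. They form a Frobenius exact category, and are thus a
standard source of triangulated categories. Since they are defined by the existence
of a doubly infinite complex, they can be hard to recognize, and one tries to reduce
the question to a smaller category.

Fix a commutative ring $k$, a small $k$-linear category $\cC$, and a $k$-linear
abelian category $\cB$ with enough projectives. The problem is to describe the
category $\GP(\cB^{\cC})$ of Gorenstein projective $k$-linear functors $\cC\to\cB$
in terms of $\GP(\cB)$.

\begin{Example}\label{ex:A2}
If $\cC$ is generated by the quiver $\bullet\to\bullet$, then an object of
$\cB^{\cC}$ is a morphism $u\colon B_1\to B_2$ of $\cB$. It is Gorenstein projective
exactly when $u$ is a monomorphism and both entries of $N(u):=(B_2,\Coker u)$ lie in
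$\GP(\cB)$, see \cite[Corollary 3.6]{JK11}. The functor $N$ is left adjoint to
$(B,B')\mapsto(B\to B\oplus B')$.
\end{Example}

Similar descriptions were found for representations of quivers \cite{EHS13,LZ13} and
for modules over tensor products of algebras \cite{HLXZ17,She16}. Kvamme
\cite{Kva18} gave a uniform one when $\cC$ is Hom-finite and locally bounded. The
evaluation functor $i^*\colon\cB^{\cC}\to\prod_{c\in\cC}\cB$ then has a left adjoint
$i_!$, and $i_!$ has a left adjoint $N=i^*\circ\nu$, where
$\nu=\Hom_k(\cC,k)\otimes_{\cC}-$ is the Nakayama functor. Put $P=i_!\circ i^*$. The
role of the monomorphisms in Example \ref{ex:A2} is played by the category
$\GP_P(\cB^{\cC})$ of Definition \ref{def:GPP}, and one sets
\[
\GP(\GP_P(\cB^{\cC}))=\Big\{X\in\GP_P(\cB^{\cC})\ \Big|\
N(X)\in\prod_{c\in\cC}\GP(\cB)\Big\}.
\]
We reprove the two main results of \cite{Kva18}.

\begin{Theorem}[{\cite[Theorem 1.3]{Kva18}}]\label{thm:A}
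For $\cC$ Hom-finite and locally bounded, $\GP(\GP_P(\cB^{\cC}))$ is admissible in
the sense of Definition \ref{def:adm}. In particular, it is a Frobenius exact
category contained in $\GP(\cB^{\cC})$.
\end{Theorem}

\begin{Theorem}[{cf.\ \cite[Theorem 1.4]{Kva18}}]\label{thm:B}
For $\cC$ Hom-finite and locally bounded, each of the following conditions implies
$\GP(\GP_P(\cB^{\cC}))=\GP(\cB^{\cC})$:
\begin{enumerate}
\item $\GP_P(\cB^{\cC})$ contains every $K$ which admits an exact sequence
$0\to K\to Q_0\to Q_{-1}\to\cdots$ with all $Q_n$ projective;
\item $\GP(\cB)$ contains every $B$ such that $\Ext^1_{\cB}(B,B')=0$ for all $B'$ of
finite projective dimension;
\item a complex $C_\bullet$ of projectives in $\cB$ is exact whenever
$\cB(C_\bullet,Q)$ is exact for all projective $Q$.
\end{enumerate}
\end{Theorem}

Conditions (1) and (2) are Kvamme's. Condition (3) is strictly weaker than (2), see
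Lemma \ref{lem:complex} and Example \ref{ex:weaker}. We also prove the abstract
versions \cite[Theorems 3.14 and 3.20]{Kva18}, which allow any Nakayama functor and,
in the first case, any pair of admissible subcategories. They are contained in
Theorems \ref{thm:lift} and \ref{thm:equal}.

The main task is to embed an object $X$ of the lifted category in a projective so
that the cokernel stays in that category. Call a monomorphism an inflation of a
subcategory if its source, target and cokernel lie there. If the subcategory is
closed under extensions and direct summands, then inflations compose, and they
cancel: if $ba$ is an inflation, so is $a$. Now take an inflation
$m\colon N(X)\to Q$ of $\prod_c\GP(\cB)$ with $Q$ projective, and let
$j\colon X\to i_!(Q)$ be its adjoint. With $\eta$ and $\varepsilon$ the unit and
counit,
\[
j=i_!(m)\circ\eta_X\qquad\text{and}\qquad m=\varepsilon_Q\circ N(j).
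\]
By cancellation $\eta_X$ is an inflation of $\GP_P(\cB^{\cC})$, hence so is $j$.
Cancelling in the second identity shows that $N(j)$ is an inflation of
$\prod_c\GP(\cB)$. So $j$ is the required embedding.

The morphism $j$ is the one used by Kvamme, and it comes from the classical way of
transporting injectives along an adjunction. Chen and Ren
\cite[Proposition 3.7]{CR20} use it for left adjoints which are exact and faithful;
in Example \ref{ex:A2} the functor $N$ is neither. Cancellation is an axiom of
Heller \cite{Hel58}, see \cite[Proposition 7.6]{Bue10}, and special cases of its
proof occur in \cite{Kva18} and \cite{CR20}. Our contribution is to show that this
one property carries the whole argument. It takes the place of the separate diagram
arguments in \cite[Lemmas 2.5, 3.4, 3.5 and 3.13]{Kva18}. It also yields the closure
properties of $\GP_P$, which \cite{Kva18} imports from \cite{Kva17}, so none of the
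relative Gorenstein theory of \cite{Kva17} is needed. Theorem \ref{thm:B} is read off
from a single complex, without the characterizations in
\cite[Propositions 3.17 and 3.19]{Kva18}. Beyond textbook homological algebra, we
quote only the standard fact that $\GP(\cB)$ is closed under extensions and direct
summands.

Section \ref{sec:prelim} contains the definitions, the cancellation lemma, and the
three properties of a Nakayama functor that we use. The abstract theorems are proved
from these properties in Section \ref{sec:lift}. In Section \ref{sec:functor} we
check the properties directly for $\cB^{\cC}$ and deduce Theorems \ref{thm:A} and
\ref{thm:B}.

\subsection{Conventions}
The letters $\cA$ and $\cB$ stand for abelian categories. Functors are additive, and
subcategories are full and closed under isomorphisms. A complex $A_\bullet$ has
differentials $d_n\colon A_n\to A_{n-1}$ and cycles $Z_n(A_\bullet)=\Ker d_n$. Left
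derived functors are computed with projective resolutions. Results of \cite{Kva18}
are numbered as in the arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Inflations and deflations}
Let $\cY$ be a subcategory of $\cA$. A morphism between objects of $\cY$ is a
$\cY$-\emphbf{inflation} if it is a monomorphism with cokernel in $\cY$, and a
$\cY$-\emphbf{deflation} if it is an epimorphism with kernel in $\cY$. We include the
proof of the following well-known lemma.

\begin{Lemma}[Cancellation]\label{lem:cancel}
Suppose $\cY$ is closed under extensions and direct summands, and let
$X\xrightarrow{a}Y\xrightarrow{b}Z$ be morphisms between objects of $\cY$.
\begin{enumerate}
\item If $a$ and $b$ are $\cY$-inflations, so is $ba$.
\item If $ba$ is a $\cY$-inflation, so is $a$.
\end{enumerate}
Dually, $\cY$-deflations compose, and $b$ is a $\cY$-deflation if $ba$ is.
\end{Lemma}

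\begin{proof}
In (1), $\Coker(ba)$ is an extension of $\Coker b$ by $\Coker a$. In (2), $a$ is a
monomorphism. Pushing out the monomorphism $ba$ along $a$ gives an exact sequence
$0\to Y\to W\to\Coker(ba)\to0$, so $W\in\cY$. Here $W$ is the cokernel of
$\binom{a}{-ba}\colon X\to Y\oplus Z$. The automorphism
$\left(\begin{smallmatrix}1&0\\ b&1\end{smallmatrix}\right)$ turns this morphism into
$\binom{a}{0}$. Hence $W\cong\Coker a\oplus Z$, and $\Coker a\in\cY$.
\end{proof}

\subsection{Gorenstein projective objects}
Suppose $\cA$ has enough projectives. An exact complex $Q_\bullet$ of projectives is
\emphbf{totally acyclic} if $\cA(Q_\bullet,Q)$ is exact for every projective $Q$. The
cycles of such complexes are the \emphbf{Gorenstein projective} objects, and they
form the subcategory $\GP(\cA)$.

\begin{Definition}[{\cite[Definition 2.3]{Kva18}}]\label{def:adm}
A subcategory $\cF\subset\cA$ closed under extensions and direct summands is
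\emphbf{admissible} if:
\begin{enumerate}[label=(A\arabic*)]
\item every projective object lies in $\cF$;
\item $\Ext^1_{\cA}(X,Q)=0$ for $X\in\cF$ and $Q$ projective;
\item every $X\in\cF$ admits an $\cF$-deflation $Q\to X$ with $Q$ projective;
\item every $X\in\cF$ admits an $\cF$-inflation $X\to Q$ with $Q$ projective.
\end{enumerate}
\end{Definition}

These axioms make $\cF$ a Frobenius exact category whose projective-injective objects
are the projectives of $\cA$. Splicing the sequences given by (A3) and (A4) produces
complexes which are totally acyclic by (A2), so $\cF\subset\GP(\cA)$. The category
$\GP(\cA)$ is itself admissible. Indeed, (A1)--(A4) follow from its definition, and it
is closed under extensions and direct summands by \cite[Proposition 2.13]{Bel00} and
\cite[Theorem 1.4]{Hua13}.

\subsection{Nakayama functor}
Let $f^*\colon\cA\to\cB$ be faithful with left adjoint $f_!$. Following \cite{Kva17},
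a \emphbf{Nakayama functor} for this adjunction is a functor $\nu\colon\cA\to\cA$
with a right adjoint $\nu^-$, such that $\nu f_!$ is right adjoint to $f^*$ and the
unit $f_!\to\nu^-\nu f_!$ is invertible.

\begin{Lemma}\label{lem:nak}
If $\nu$ is a Nakayama functor, then $f^*$ is exact, and $N:=f^*\nu$ has the
following properties:
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item $N$ is left adjoint to $f_!$;
\item $f_!$ and $Nf_!$ are exact;
\item $f_!$ preserves projectives, and each object of $\cA$ is a quotient of some
$f_!(B)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Property (N1) follows from the natural isomorphisms
\[
\cB(f^*\nu A,B)\cong\cA(\nu A,\nu f_!B)\cong\cA(A,\nu^-\nu f_!B)\cong\cA(A,f_!B).
\]
Thus $f^*$ and $f_!$ have adjoints on both sides, so they are exact. The functor
$Nf_!$ is a composite of two left adjoints, and as $f^*\circ(\nu f_!)$ also of two
right adjoints. This gives (N2). Finally, $f_!$ preserves projectives because $f^*$
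is exact, and the counit $f_!f^*\to1$ is an epimorphism because $f^*$ is faithful.
\end{proof}

\section{Lifting Frobenius exact subcategories}\label{sec:lift}

Throughout this section $\cB$ has enough projectives, and $f_!\colon\cB\to\cA$ and
$N\colon\cA\to\cB$ are any functors satisfying (N1)--(N3). We write
$\eta\colon1\to f_!N$ and $\varepsilon\colon Nf_!\to1$ for the unit and counit. The
functor $N$ is right exact, and it preserves projectives since $f_!$ is exact. By
(N3), $\cA$ has enough projectives, and they are the direct summands of the objects
$f_!(Q)$ with $Q$ projective.

\subsection{\texorpdfstring{$P$}{P}-admissible subcategories}

\begin{Definition}[{\cite[Definitions 2.10 and 3.1]{Kva18}}]\label{def:GPP}
The direct summands of the objects $f_!(B)$, $B\in\cB$, are called
$P$-\emphbf{projective}. The subcategory $\GP_P(\cA)$ consists of the cycles of those
exact complexes $A_\bullet$ of $P$-projectives for which $N(A_\bullet)$ is exact. A
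subcategory $\cX\subset\cA$ closed under extensions and direct summands is
$P$-\emphbf{admissible} if:
\begin{enumerate}[label=(P\arabic*)]
\item every $P$-projective object lies in $\cX$;
\item $L_1N(X)=0$ for $X\in\cX$;
\item every $X\in\cX$ admits an $\cX$-deflation $A\to X$ with $A$ $P$-projective;
\item every $X\in\cX$ admits an $\cX$-inflation $X\to A$ with $A$ $P$-projective.
\end{enumerate}
\end{Definition}

\begin{Remark}\label{rem:same}
In \cite{Kva18} these notions are phrased with $\nu$ in place of $N=f^*\nu$. Since
$f^*$ is exact and faithful, $\nu(A_\bullet)$ is exact if and only if $N(A_\bullet)$
is, and $L_i\nu(X)=0$ if and only if $L_iN(X)=0$. So the definitions agree.
\end{Remark}

\begin{Lemma}\label{lem:unit}
Let $\cY\subset\cA$ contain the $P$-projectives and be closed under extensions and
direct summands. If there is a $\cY$-inflation from $Y$ to a $P$-projective object,
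then $\eta_Y$ is a $\cY$-inflation.
\end{Lemma}

\begin{proof}
Composing with a split monomorphism, we get a $\cY$-inflation $Y\to f_!(B)$. By
adjunction it factors through $\eta_Y$. Now cancel.
\end{proof}

Let $\cT$ consist of the objects $A\in\cA$ with $L_iN(A)=0$ for all $i>0$. It is
closed under extensions, direct summands and syzygies. It contains the
$P$-projectives, because $f_!$ preserves projective resolutions and $Nf_!$ is exact.
Derived functors can be computed from resolutions by acyclic objects, so for every
exact complex $A_\bullet$ of $P$-projectives,
\begin{equation}\label{eq:homology}
L_iN(Z_n(A_\bullet))\cong H_{n+i+1}(N(A_\bullet))\qquad(i>0).
\end{equation}
In particular, $N(A_\bullet)$ is exact if and only if all cycles of $A_\bullet$ lie
in $\cT$.

\begin{Proposition}\label{prop:GPP}
The subcategory $\GP_P(\cA)$ is $P$-admissible and contained in $\cT$.
\end{Proposition}

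\begin{proof}
The inclusion, and with it (P2), follows from \eqref{eq:homology}. Axioms (P1), (P3)
and (P4) hold by definition. Let $\cY\subset\cT$ be the closure of $\GP_P(\cA)$ under
extensions and direct summands. We must show that $\cY\subset\GP_P(\cA)$.

Consider the objects $Y\in\cY$ for which $\eta_Y$ is a $\cY$-inflation. By Lemma
\ref{lem:unit} they include those of $\GP_P(\cA)$. They are closed under direct
summands, as $\eta_{Y\oplus Y'}=\eta_Y\oplus\eta_{Y'}$. They are closed under
extensions by the snake lemma, as $f_!N$ preserves short exact sequences with terms
in $\cT$. Hence $\eta_Y$ is a $\cY$-inflation for every $Y\in\cY$.

Given $Y\in\cY$, put $Y^0=Y$ and $Y^{n+1}=\Coker\eta_{Y^n}\in\cY$. Splice the
sequences $0\to Y^n\to f_!N(Y^n)\to Y^{n+1}\to0$ with a projective resolution of $Y$.
The result is an exact complex of $P$-projectives with all cycles in $\cT$, so
$Y\in\GP_P(\cA)$.
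\end{proof}

\subsection{Lifting admissible subcategories}

\begin{Theorem}\label{thm:lift}
If $\cX\subset\cA$ is $P$-admissible and $\cF\subset\cB$ is admissible, then
\[
\cE=\{X\in\cX\mid N(X)\in\cF\}
\]
is admissible. In particular, $\cE\subset\GP(\cA)$.
\end{Theorem}

\begin{proof}
Clearly $\cE$ is closed under direct summands, and (A1) holds since $N$ preserves
projectives. By (P2), $N$ preserves every short exact sequence ending in an object of
$\cX$. So $\cE$ is closed under extensions. Moreover, a morphism $u$ in $\cE$ is an
$\cE$-inflation as soon as $u$ is an $\cX$-inflation and $N(u)$ is an
$\cF$-inflation, and likewise for deflations. Fix $X\in\cE$.

(A2) It suffices to split any exact sequence
$0\to f_!(Q)\xrightarrow{s}Y\to X\to0$ with $Q$ projective. It stays exact under $N$,
and $\Ext^1_{\cB}(N(X),Q)=0$. Hence $\varepsilon_Q=r\circ N(s)$ for some
$r\colon N(Y)\to Q$. The adjoint $Y\to f_!(Q)$ of $r$ is a retraction of $s$.

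(A3) Choose an $\cX$-deflation $A\to X$ with $A$ a direct summand of some $f_!(B)$,
and an epimorphism $Q\to B$ with $Q$ projective. The composite
\[
p\colon f_!(Q)\to f_!(B)\to A\to X
\]
is an $\cX$-deflation, since the first two arrows are epimorphisms with
$P$-projective kernels. There is an $\cF$-deflation from a projective onto $N(X)$,
and it factors through the epimorphism $N(p)$. By cancellation $N(p)$ is an
$\cF$-deflation. Thus $p$ is an $\cE$-deflation.

(A4) Choose an $\cF$-inflation $m\colon N(X)\to Q$ with $Q$ projective, and put
\[
j=f_!(m)\circ\eta_X\colon X\to f_!(Q).
\]
Here $\eta_X$ is an $\cX$-inflation by Lemma \ref{lem:unit}, and $f_!(m)$ is a
monomorphism with cokernel $f_!(\Coker m)\in\cX$. So $j$ is an $\cX$-inflation. Since
$m=\varepsilon_Q\circ N(j)$, cancellation shows that $N(j)$ is an $\cF$-inflation.
Thus $j$ is an $\cE$-inflation.
\end{proof}

The argument for (A2) is the usual comparison of extensions along an adjunction, see
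\cite[Lemma 2.1]{ECO24}.

\subsection{Lifting Gorenstein projectives}
By Proposition \ref{prop:GPP} we may take $\cX=\GP_P(\cA)$ and $\cF=\GP(\cB)$ in
Theorem \ref{thm:lift}.

\begin{Corollary}\label{cor:lift}
The subcategory
\[
\GP(\GP_P(\cA)):=\{X\in\GP_P(\cA)\mid N(X)\in\GP(\cB)\}
\]
is admissible, and hence contained in $\GP(\cA)$.
\end{Corollary}

Conditions (2) and (3) of Theorem \ref{thm:B} make sense for our present $\cB$. The
next lemma isolates the part of the proof of \cite[Theorem 3.20]{Kva18} which
concerns $\cB$ alone.

\begin{Lemma}\label{lem:complex}
Condition \textup{(2)} implies condition \textup{(3)}.
\end{Lemma}

\begin{proof}
Let $C_\bullet$ be a complex of projectives with $\cB(C_\bullet,Q)$ exact for all
projective $Q$. By induction on the projective dimension, $\cB(C_\bullet,B')$ is
exact for all $B'$ of finite projective dimension. Fix $n$, and put $K=\im d_{n+1}$
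and $M=C_n/K$. For $g\colon K\to B'$, the composite $C_{n+1}\to K\to B'$ is a
cocycle, so it factors through $d_{n+1}$. This means that $g$ extends to $C_n$.
Hence $\Ext^1_{\cB}(M,B')=0$, and by (2) the object $M$ embeds in a projective $Q$.
The composite $C_n\to M\to Q$ is a cocycle with kernel $K$. It factors through $d_n$,
so $\Ker d_n\subset K$.
\end{proof}

\begin{Theorem}\label{thm:equal}
Suppose that $\cA$, in place of $\cB^{\cC}$, satisfies condition \textup{(1)} of
Theorem \ref{thm:B}, or that $\cB$ satisfies \textup{(2)} or \textup{(3)}. Then
$\GP(\GP_P(\cA))=\GP(\cA)$.
\end{Theorem}

\begin{proof}
Let $X=Z_0(Q_\bullet)$ with $Q_\bullet$ totally acyclic in $\cA$. Then $N(Q_\bullet)$
is a complex of projectives, and
\[
\cB(N(Q_\bullet),Q)\cong\cA(Q_\bullet,f_!(Q))
\]
is exact for all projective $Q\in\cB$. Under (3), and hence under (2), it follows
that $N(Q_\bullet)$ is exact. Under (1) all cycles of $Q_\bullet$ lie in
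$\GP_P(\cA)\subset\cT$, so again $N(Q_\bullet)$ is exact. Therefore $X\in\GP_P(\cA)$
by definition, and $N(Q_\bullet)$ is totally acyclic. As $N$ is right exact,
$N(X)\cong\Coker N(d_2)\cong Z_0(N(Q_\bullet))$ lies in $\GP(\cB)$. The other
inclusion is Corollary \ref{cor:lift}.
\end{proof}

\begin{Remark}
If $L_iN=0$ for some $i>0$, then by \eqref{eq:homology} the functor $N$ keeps every
exact complex of projectives exact, so (1) holds. This covers the Iwanaga-Gorenstein
case \cite[Corollary 3.21]{Kva18}. Without any condition the equality can fail, see
\cite[Example 3.27]{Kva18}.
\end{Remark}

\section{Application to functor categories}\label{sec:functor}

\subsection{Preliminaries}
Let $\cB$ be $k$-linear with enough projectives, and let $\cC$ be a small $k$-linear
category. We assume that $\cC$ is \emphbf{Hom-finite}, meaning that each $\cC(c,d)$
is a finitely generated projective $k$-module, and \emphbf{locally bounded}, meaning
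that for each $c$ both $\cC(c,d)$ and $\cC(d,c)$ vanish for all but finitely many
$d$. Write $D=\Hom_k(-,k)$ and $\otimes=\otimes_k$. For a finitely generated
projective $k$-module $V$, the endofunctor $V\otimes-$ of $\cB$ is exact and has
left adjoint $DV\otimes-$.

Put $\cB_0=\prod_{c\in\cC}\cB$. For $X\in\cB^{\cC}$ and $B=(B_c)_c\in\cB_0$ let
\[
i^*(X)=(X(c))_c,\qquad i_!(B)=\bigoplus_c\cC(c,-)\otimes B_c,\qquad
\nu(X)(c)=D\cC(c,-)\otimes_{\cC}X.
\]
The last object is the cokernel of the difference of the two action maps
\[
\bigoplus_{d,e}D\cC(c,e)\otimes\cC(d,e)\otimes X(d)\rightrightarrows
\bigoplus_dD\cC(c,d)\otimes X(d),
\]
where both sums are finite. The sum defining $i_!(B)$ is finite at each object of
$\cC$, so it is a product as well as a coproduct. Set $N=i^*\nu$.

\subsection{Proofs of the main theorems}

\begin{Proposition}\label{prop:functor}
The functors $i_!\colon\cB_0\to\cB^{\cC}$ and $N\colon\cB^{\cC}\to\cB_0$ satisfy
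\textup{(N1)--(N3)}.
\end{Proposition}

\begin{proof}
By the Yoneda lemma $i_!$ is left adjoint to the exact and faithful functor $i^*$.
This gives (N3), as in Lemma \ref{lem:nak}. For $B'\in\cB$, a morphism
$N(X)_c\to B'$ is a family of morphisms $D\cC(c,d)\otimes X(d)\to B'$ compatible with
the two actions. Equivalently, it is a family $X(d)\to\cC(c,d)\otimes B'$ natural in
$d$. So
\begin{equation}\label{eq:adj}
\cB(N(X)_c,B')\cong\cB^{\cC}(X,\cC(c,-)\otimes B').
\end{equation}
Taking $B'=B_c$ and forming the product over $c$ gives (N1). Taking $X=i_!(B)$, the
right side of \eqref{eq:adj} becomes $\prod_d\cB(B_d,\cC(c,d)\otimes B')$, whence
\[
(Ni_!(B))_c\cong\bigoplus_dD\cC(c,d)\otimes B_d
\]
naturally in $B$. This is exact in $B$, and so is
$i_!(B)(d)=\bigoplus_c\cC(c,d)\otimes B_c$. This proves (N2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Exactness and projectivity in $\cB_0$ are tested componentwise. Hence $\cB_0$ has
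enough projectives, $\GP(\cB_0)=\prod_c\GP(\cB)$, and $\cB_0$ satisfies (3) if $\cB$
does. By Proposition \ref{prop:functor}, Section \ref{sec:lift} applies to
$\cB^{\cC}$ and $\cB_0$. Theorem \ref{thm:A} is now Corollary \ref{cor:lift}, and
Theorem \ref{thm:B} follows from Lemma \ref{lem:complex} and Theorem \ref{thm:equal}.
\end{proof}

\subsection{An example}

\begin{Example}\label{ex:weaker}
Let $k$ be a field, $R=k[x,y]/(x,y)^2$, and $\cB$ the category of finitely generated
$R$-modules. We show that $\cB$ satisfies (3) but not (2).

A submodule of a free module either lies in the radical, and is then semisimple, or
contains a nonzero free summand of the ambient module. By induction, each cycle of a
doubly infinite exact complex of free modules in $\cB$ has the form $R^a\oplus k^b$.
The syzygy of $k$ is $k^2$, so $b$ doubles from each cycle to the next. Thus every
$b$ is divisible by all powers of $2$, and so is zero. Hence all such complexes
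split. In particular, if $C_\bullet$ is a complex of free modules in $\cB$ with
$\Hom_R(C_\bullet,R)$ exact, then this dual splits, and so does $C_\bullet$. This
gives (3). It also shows that all Gorenstein projective modules and all modules of
finite projective dimension in $\cB$ are free.

Now let $M$ be the cokernel of $k\to R^2$, $1\mapsto(x,y)$. The induced map
$\Hom_R(R^2,R)\to\Hom_R(k,R)=kx\oplus ky$ is onto, so $\Ext^1_R(M,R)=0$. But $M$ has
dimension $5$, so it is not free, and (2) fails. By (3), we nevertheless have
$\GP(\GP_P(\cB^{\cC}))=\GP(\cB^{\cC})$ for every Hom-finite and locally bounded
$\cC$.
\end{Example}

\end{document}
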